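\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\infsup}{inf\,sup}

\begin{document}
\title[Dini estimates with critical and supercritical drifts]{Dini estimates for nonlocal fully nonlinear parabolic equations with critical and supercritical drifts}
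\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove interior Dini estimates for viscosity solutions of fully nonlinear nonlocal parabolic equations of every order $\sigma\in(0,2)$, with rough non-symmetric kernels and drifts that depend on the controls. For $\sigma>1$ the equation is concave, and the estimate stays bounded as $\sigma\to2$. For $\sigma\le1$ the estimate needs neither concavity nor a modulus of continuity in time, whereas such a modulus cannot be dropped for any $\sigma>1$. For $\sigma<1$ the $C^\sigma$ estimate holds if and only if a one-sided $C^{1-\sigma}$ semi-norm of the drift is required to lie below an explicit constant.
\end{abstract}
\maketitle

\section{Introduction and main results}
Dong, Jin, and Zhang \cite{DJZ} proved an interior bound for $\partial_tu$ and for the $C^\sigma$ semi-norm in $x$ of sufficiently smooth solutions to concave nonlocal parabolic equations with Dini continuous data. Their theorem allows no drift when $\sigma<1$, and only a drift independent of the control when $\sigma=1$. They also left open whether the bound persists as $\sigma\to2$ \cite[Remark 1.8]{DJZ}. We prove Dini estimates for viscosity solutions, with control-dependent drifts in the whole range $\sigma\in(0,2)$ and with constants that stay bounded as $\sigma\to2$. For $\sigma<1$ we determine exactly how large the drift may be.

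For second-order equations, estimates under a Dini condition are classical; see \cite{Burch,Kovats}. The nonlocal Evans--Krylov theorem is due to Caffarelli and Silvestre \cite{CS11}. Schauder estimates for concave equations followed in \cite{JX,Serra,DZ16}, and recently in \cite{CRT} for control sets depending on the point. Mou \cite{Mou} treated viscosity solutions of elliptic equations with smooth symmetric kernels, under a condition slightly stronger than Dini continuity. Dong and Zhang \cite{DZ17} obtained the elliptic a priori estimate for rough kernels.

A drift is critical when $\sigma=1$. In that case H\"older and $C^{1,\alpha}$ estimates were proved in \cite{Sil11,CD16,CD16b,BC}, for equations that are translation invariant or have more regular data than ours. When $\sigma<1$ the drift is supercritical. For linear equations, a $C^{1-\sigma}$ drift gives H\"older continuity with a small exponent \cite{Sil12}, and rougher drifts can destroy continuity \cite{SVZ}. Linear Schauder theory for H\"older drifts was developed in \cite{Sil12b,CMP,HWW,LZ}; see \cite{SX} for the borderline exponent and \cite{KMS} for the homogeneous drift $\kappa|x|^{-\sigma}x$. For nonlinear equations with such drifts, H\"older estimates of order less than $\sigma$ are in \cite{BCI}. These do not suffice to evaluate the nonlocal operators pointwise.

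We consider
\begin{equation}\label{eq}
\partial_tu=I[u]:=\inf_{\beta_1\in\cA_1}\sup_{\beta_2\in\cA_2}\big(L_\beta u+b_\beta\cdot Du+f_\beta\big)\quad\text{in }Q_1=(-1,0]\times B_1,
\end{equation}
where $\beta=(\beta_1,\beta_2)$. The equation is \emph{concave} if $\cA_2$ is a single point. At each $z=(t,x)$, the operator $\cL_\beta(z)=L_\beta+b_\beta\cdot D$ has the form
\[
\cL u(x)=(2-\sigma)\int_{\bR^d}\big(u(x+y)-u(x)-\chi(y)\,y\cdot Du(x)\big)\frac{a(y)}{|y|^{d+\sigma}}\,dy+b\cdot Du(x),
\]
with $a=a_\beta(z,\cdot)$ measurable and $b=b_\beta(z)$. Here $\chi=0$, $1_{B_1}$, or $1$ according as $\sigma<1$, $\sigma=1$, or $\sigma>1$. Put
\[
\|a\|_*=\sup_{r>0}r^{-d}\int_{B_{2r}\setminus B_r}|a|\,dy .
\]
For $\sigma\ge1$ and $0<r\le1$, the \emph{drift at scale $r$} is the vector $b^{(r)}$ for which
\begin{equation}\label{scale}
\cL u=(2-\sigma)\int_{\bR^d}\big(u(x+y)-u(x)-1_{B_r}(y)\,y\cdot Du(x)\big)\frac{a(y)}{|y|^{d+\sigma}}\,dy+b^{(r)}\cdot Du .
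\end{equation}
Following \cite{CD16}, we measure the drift at all scales and set
\[
\|\cL\|=\|a\|_*+\sup_{0<r\le1}r^{\sigma-1}|b^{(r)}| .
\]
This norm makes sense for signed $a$. For $\sigma>1$ it is equivalent to $\|a\|_*+|b|$, uniformly as $\sigma\to2$. For $\sigma=1$ it equals $\|a\|_*+|b|$ under the cancellation condition $\int_{\partial B_r}ya(y)\,ds=0$ of \cite{DJZ}, which we do not impose.

When $\sigma>1$, let $\rho(z,z')=\max\{|x-x'|,|t-t'|^{1/\sigma}\}$. When $\sigma\le1$, let $\rho(z,z')=|x-x'|$ if $t=t'$, and $\rho(z,z')=\infty$ otherwise. A function $g$ \emph{has modulus} $\omega$ if $|g(z)-g(z')|\le\omega(\rho(z,z'))$ whenever $\rho(z,z')$ is in the domain of $\omega$. Thus for $\sigma\le1$ a modulus restricts only the dependence on $x$. A \emph{Dini function} is a nondecreasing $\omega\ge0$ on $(0,1]$ with $|\omega|_D:=\sum_{j\ge0}\omega(2^{-j})<\infty$. Our standing assumptions are the following.
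\begin{itemize}
\item[(H1)] $0<\lambda\le a_\beta\le\Lambda$ and $\sup_\beta\|f_\beta\|_{L_\infty(Q_1)}<\infty$. Also $|b_\beta|\le N_0$ if $\sigma<1$, and $\|\cL_\beta\|\le N_0$ if $\sigma\ge1$.
\item[(H2)] The functions $a_\beta$ (in the norm $\|\cdot\|_*$), $b_\beta$, $f_\beta$, and, if $\sigma\ge1$, $\cL_\beta$ are uniformly continuous in $z\in Q_1$, uniformly in $\beta$. This qualitative assumption enters no estimate.
\item[(H3)] $u$ is a viscosity solution of \eqref{eq}. It is continuous in $(-1,0]\times\bR^d$ and has modulus $\omega_u$ there, each $f_\beta$ has modulus $\omega_f$ in $Q_1$, and
\[
E:=|\omega_u|_D+|\omega_f|_D+\sum_{j=0}^\infty2^{-j\sigma}\sup_{(-1,0]\times B_{2^j}}|u|<\infty .
\]
\end{itemize}
We write $f_0=\infsup_\beta f_\beta$ and $E_0=E+\|f_0\|_{L_\infty(Q_1)}$. For a Dini function $\omega$ and $\alpha\in(0,1)$, let
\[
\omega^\sharp(r)=\sum_{j\ge0}\min\{1,2^jr\}^\alpha\,\omega(2^{-j}),
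\]
which tends to $0$ with $r$.

\begin{theorem}\label{thm1}
Let $\sigma\in[1,2)$ and assume (H1)--(H3). Suppose that each $\cL_\beta$ has a Dini modulus $\omega_\cL$, independent of $\beta$, in the norm $\|\cdot\|$. If $\sigma>1$, suppose also that \eqref{eq} is concave. Then in $Q_{1/2}$ the functions $\partial_tu$ and $\cL u$, for all $\|\cL\|\le1$, exist (the latter as principal values) and are uniformly continuous. The equation holds pointwise there, and
\begin{equation}\label{est1}
\|\partial_tu\|_{L_\infty(Q_{1/2})}+[u]^x_{\sigma;Q_{1/2}}+\sup_{\|\cL\|\le1}\|\cL u\|_{L_\infty(Q_{1/2})}\le CE_0 .
\end{equation}
Moreover, $\partial_tu$ and $\cL u$, and in particular $Du$, have modulus $C\omega^\sharp$ in $Q_{1/2}$, where $\omega(r)=\omega_u(r)+\omega_f(r)+E_0(\omega_\cL(r)+r)$. If $\sigma>1$, then $\sup_{z\in Q_{1/2}}[u]^x_{\sigma;Q_r(z)}\to0$ as $r\to0$, at a rate determined by $C$, $\alpha$, $\sigma$, and $\omega$.

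The constants $\alpha$ and $C$ depend only on $d,\sigma,\lambda,\Lambda,N_0$, and $\omega_\cL$. Both $C$ and $1/\alpha$ stay bounded as $\sigma\to2$.
\end{theorem}

For $\sigma=1$ the theorem covers Isaacs equations whose drifts depend on the controls and are of arbitrary size. The last assertion answers the question in \cite[Remark 1.8]{DJZ} for the main theorem of that paper.

For $\sigma<1$ define
\begin{equation}\label{kstar}
\kappa_*=\frac{2^\sigma(2-\sigma)\lambda\,c_{d,\sigma}}{\sigma}\,\pi\cot\frac{\pi\sigma}2,\qquad
c_{d,\sigma}=\int_{\bR^{d-1}}\frac{dy'}{(1+|y'|^2)^{(d+\sigma)/2}},
\end{equation}
with $c_{1,\sigma}=1$. If $a\equiv\lambda$ corresponds to $-(-\Delta)^{\sigma/2}$, then $\kappa_*=2^\sigma\Gamma(\sigma)\cos(\pi\sigma/2)$ in every dimension.

\begin{theorem}\label{thm2}
Let $\sigma\in(0,1)$ and assume (H1)--(H3). Suppose that each $a_\beta$ has a Dini modulus $\omega_a$, independent of $\beta$, in the norm $\|\cdot\|_*$. Suppose that for some $\omega_b\ge0$ and all $\beta$,
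\begin{equation}\label{oneside}
\big(b_\beta(t,x)-b_\beta(t,x')\big)\cdot\frac{x-x'}{|x-x'|}\le\omega_b(|x-x'|),\qquad
\limsup_{r\to0}\frac{\omega_b(r)}{r^{1-\sigma}}<\kappa_* .
\end{equation}

(i) With $C$ and $\alpha$ depending only on $d,\sigma,\lambda,\Lambda,N_0,\omega_a$, and $\omega_b$,
\begin{equation}\label{est2}
[u]^x_{\sigma;Q_{1/2}}+\sup_{(t,x)\in Q_{1/2}}\int_{\bR^d}\frac{|u(t,x+y)-u(t,x)|}{|y|^{d+\sigma}}\,dy\le CE .
\end{equation}
For small $r$ we have $\sup_{z\in Q_{1/2}}[u]^x_{\sigma;Q_r(z)}\le C\omega^\sharp(r)$, where $\omega(r)=\omega_u(r)+\omega_f(r)+E(\omega_a(r)+r)$. The functions $L_\beta u$ are uniformly continuous in $Q_{1/2}$, uniformly in $\beta$.

(ii) If $b_\beta=b$ does not depend on $\beta$, then along every $C^1$ curve in $Q_{1/2}$ with $\dot X=-b(t,X)$,
\[
\frac d{dt}u(t,X(t))=\infsup_\beta(L_\beta u+f_\beta)(t,X(t)),\qquad\Big|\frac d{dt}u(t,X(t))\Big|\le CE_0 .
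\]

(iii) Suppose that $\omega_a+\omega_b\le r^{1-\sigma}\varpi(r)$ and $\omega_u+\omega_f\le M_0r^{1-\sigma}\varpi(r)$ for a Dini function $\varpi$. Then, also for control-dependent drifts, $u$ is Lipschitz in $Q_{1/2}$ and
\[
\|\partial_tu\|_{L_\infty(Q_{1/2})}+\|Du\|_{L_\infty(Q_{1/2})}\le C(E_0+M_0),\qquad C=C(d,\sigma,\lambda,\Lambda,N_0,\varpi).
\]
\end{theorem}

No Dini condition is placed on the drift in (i) and (ii), and $\kappa_*$ does not depend on $\Lambda$. Under the hypotheses of (ii), $\partial_tu$ itself need not be bounded, even for constant $b\ne0$. Indeed, take $u=U(x+bt)$ with $U$ compactly supported and only $C^\gamma$, where $\sigma<\gamma<1$, and take $f=-Lu$. Hence the derivative along the flow is the correct substitute for $\partial_tu$.

The next theorem shows that $\kappa_*$ is sharp, and that $\sigma\le1$ is exactly the range in which no modulus in time is needed.

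\begin{theorem}\label{thm3}
Let $d\ge1$ and $\lambda>0$.

(i) Let $\sigma\in(0,1)$ and $\Lambda>\lambda$. There are a linear equation with time-independent coefficients and a solution $u\notin C^\sigma(B_{1/2})$ satisfying all the hypotheses of Theorem \ref{thm2}(i), except that $[b]_{C^{1-\sigma}}=\kappa_*$.

(ii) Let $\sigma\in(1,2)$ and $\ep\in(0,\sigma-1)$. There are a constant $\Lambda$ and classical solutions $u_n$ in $(-1,0]\times\bR^d$ of equations $\partial_tu=\min\{L_+u,L_-u\}$ such that
\[
|u_n|\le1+|x|,\qquad|Du_n|\le1,\qquad[Du_n]^x_{\ep;Q_{1/2}}\to\infty .
\]
The kernels, which depend on $n$, satisfy (H1) and are independent of $x$ and smooth in $t$.
\end{theorem}

Part (ii) shows that the estimate \cite[Theorem 1.5]{DJZ} for linear equations with rough time dependence does not extend to concave equations for any $\sigma>1$.

\begin{remark}
Theorems \ref{thm1} and \ref{thm2} contain \cite[Theorem 1.1]{DJZ}. There the moduli also control the dependence on $t$. After subtracting $u(0,0)$, the quantity $E$ is bounded by the right-hand side of that theorem. Touching $u$ from above and below by multiples of $|x|^2-t$ gives points where $f_0\ge-CE$ and $f_0\le CE$, so that $E_0\le CE$. In particular, no estimate depends on $\sup_\beta\|f_\beta\|_{L_\infty}$. All the estimates apply to elliptic equations as well.
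\end{remark}

\begin{remark}
We do not claim uniformity as $\sigma\to1$. For $\sigma>1$ we show that some modulus in time is necessary when $\Lambda/\lambda$ is large, but we do not show that the Dini condition in time is the weakest possible one.
\end{remark}

For $\sigma\ge1$ we replace the Campanato iteration of \cite{DJZ} by one comparison at each scale $r$. A solution $v$ is compared with the solution $V$ of $\partial_tV=I^r[V]+r^{-\sigma}(v-V)$, where $I^r$ has mollified coefficients. The maximum principle makes $v-V$ small, and the H\"older and Schauder estimates make $V$ smooth. This is in the spirit of nonlinear interpolation \cite{Tartar}. The localization follows the cutoff scheme of \cite{DJZ}. To reach viscosity solutions we modify the kernels near the origin as in \cite{CS11,Serra}, and we also absorb the drift into the modified kernel. For $\sigma<1$ we use the doubling of variables of Ishii and Lions \cite{IL}, in the nonlocal form of \cite{BCI}. The isotropic part of the kernel is treated by the reflection used by Kiselev, Nazarov, and Volberg \cite{KNV}. This loses nothing on odd functions of one variable, which is why it yields the sharp constant.

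Section \ref{sec2} contains notation and preliminary estimates. Theorems \ref{thm1}, \ref{thm2}, and \ref{thm3} are proved in Sections \ref{sec3}, \ref{sec4}, and \ref{sec5}, respectively.

\section{Preliminary}\label{sec2}
We use the following conventions.
\begin{itemize}
\item $Q_r(z)=(t-r^\sigma,t]\times B_r(x)$, $Q_r=Q_r(0)$, and $S=(-\infty,0]\times\bR^d$.
\item $[u]^x_{\gamma;Q}$ is the supremum over $t$ of the $C^\gamma$ semi-norm in $x$, which is the Lipschitz semi-norm if $\gamma=1$.
\item $[g]_{\alpha;Q}=\sup_{z,z'\in Q}|g(z)-g(z')|/\rho(z,z')^\alpha$. We omit $Q$ when $Q=S$, and write $\|g\|_0=\sup_S|g|$ and $\|g\|_\alpha=\|g\|_0+[g]_\alpha$.
\item $L_\lambda$ is the operator with $a\equiv\lambda$ and $b=0$, a multiple of $-(-\Delta)^{\sigma/2}$.
\item $u$ is a viscosity subsolution if $\partial_t\Psi\le I[\Psi_u]$ at $z$ whenever $\Psi\in C^{1,2}_{t,x}$ touches $u$ from above at $z$ in some $Q_r(z)\subset Q_1$. Here $\Psi_u$ equals $\Psi$ in $Q_r(z)$ and $u$ elsewhere. Supersolutions are defined symmetrically.
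\item Given $\alpha\in(0,1)$, a \emph{regular modulus} is a positive nondecreasing function $\omega$ on $(0,\infty)$ with $r^{-\alpha}\omega(r)$ nonincreasing.
\end{itemize}

\begin{lemma}\label{lemmod}
For a nonzero Dini function $\omega$, let
\[
\hat\omega(r)=\min\big\{A+Br^\alpha:\ A,B\ge0,\ A+Bs^\alpha\ge\omega(s)\text{ for all }s\in(0,1]\big\}.
\]
Then $\hat\omega$ is a concave regular modulus, $\hat\omega\ge\omega$ on $(0,1]$, and $\hat\omega=\omega(1)$ on $[1,\infty)$. Moreover,
\[
|\hat\omega|_D\le C|\omega|_D,\qquad\hat\omega(r)+\sum_{j\ge0}\min\{1,2^jr\}\hat\omega(2^{-j})\le C\omega^\sharp(r),\qquad C=C(\alpha).
\]
\end{lemma}
\begin{proof}
The first assertions follow from the definition. The pair $A=\omega(2^{-j})$, $B=\sum_{i<j}2^{(i+1)\alpha}\omega(2^{-i})$ is admissible, so $\hat\omega(2^{-j})\le2\sum_{i\le j}2^{(i-j)\alpha}\omega(2^{-i})$. The inequalities follow by exchanging the order of summation.
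\end{proof}

In the rest of this section $\sigma\in[1,2)$. We quote two results. The first is the H\"older estimate of Chang-Lara and D\'avila \cite[Section 7]{CD16}, with its tail term bounded by a weighted supremum.

\begin{proposition}\label{propCD}
Let $w$ be bounded and uniformly continuous, and let $g\ge0$ be a constant. Suppose that $\inf_\cL\cL w-g\le\partial_tw\le\sup_\cL\cL w+g$ in $Q_1$, where $\cL$ ranges over the operators with $\lambda\le a\le\Lambda$ and $\sup_{r\le1}r^{\sigma-1}|b^{(r)}|\le N_0$. Then
\[
[w]_{\alpha_0;Q_{1/2}}\le C\Big(\sup_{(-1,0]\times\bR^d}(1+|x|)^{-1/2}|w|+g\Big),
\]
where $\alpha_0\in(0,1)$ and $C$ depend only on $d,\lambda,\Lambda$, and $N_0$.
\end{proposition}

The second is the Schauder estimate of Dong and Zhang \cite[Theorem 1.1]{DZ16} for constant kernels; see also \cite[Proposition 3.1]{DJZ}.

\begin{proposition}\label{propDZ}
Let $\sigma\in(1,2)$. There is $\hat\alpha=\hat\alpha(d,\sigma,\lambda,\Lambda)>0$, uniform as $\sigma\to2$, with the following property. Let $\alpha\in(0,\hat\alpha)$ and $\sigma+\alpha\ne2$. Let $V\in C^{1+\alpha/\sigma,\sigma+\alpha}(S)$ solve $\partial_tV=\inf_\beta(L_\beta V+f_\beta)$ in $Q_1$, where $\lambda\le a_\beta\le\Lambda$ and $a_\beta$ is independent of $z$. Then
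\[
[\partial_tV]_{\alpha;Q_{1/2}}+[V]^x_{\sigma+\alpha;Q_{1/2}}\le C\Big(\|V\|_\alpha+\sup_\beta[f_\beta]_{\alpha;Q_1}\Big),
\]
where $C=C(d,\sigma,\lambda,\Lambda,\alpha)$ stays bounded as $\sigma\to2$.
\end{proposition}

Put $\nu=1$ if $\sigma>1$ and $\nu=1/2$ if $\sigma=1$. Fix $\alpha\in(0,\alpha_0)$ with $2\alpha\le\sigma-\nu$. If $\sigma>1$, require also $\alpha<\hat\alpha$ and $\sigma+\alpha\ne2$. The same $\alpha$ can be used for all $\sigma$ near $2$. Let $\cX=C^{1+\alpha/\sigma,\sigma+\alpha}(S)$, a space of bounded functions. Here and in Section \ref{sec3}, all constants $C$ stay bounded as $\sigma\to2$.

Let $\fL$ be the convex set of operators with $\|\cL\|\le N_0$, $\lambda\le a\le\Lambda$ in $B_1$, and $a=0$ outside $B_1$. Let $\cM^+$ and $\cM^-$ be the supremum and infimum over $\fL$. The operator
\[
\cK w=(2-\sigma)\lambda\int_{|y|>1}\big(w(x+y)-w(x)\big)|y|^{-d-\sigma}\,dy
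\]
is bounded for $\|\cdot\|_0$ and for $[\cdot]_\alpha$. For $\cL\in\fL$, the sum $\cL+\cK$ belongs to the class in Proposition \ref{propCD}, and that class is preserved when $Q_r$ is rescaled to $Q_1$ with $r\le1$. So if $w\in\cX$ and $\cM^-w-g\le\partial_tw\le\cM^+w+g$ in $Q_r(z)$, then
\begin{equation}\label{holder}
[w]_{\alpha;Q_{r/2}(z)}\le Cr^{-\alpha}\big(\|w\|_0+r^\sigma g\big).
\end{equation}
If the inequalities hold in $S$, the same bound holds for $[w]_\alpha$. We also use the maximum principle: for $w\in\cX$ and constants $c>0$, $g\ge0$,
\begin{equation}\label{mp}
\partial_tw+cw\le\cM^+w+g\ \text{ in }\{w>0\}\quad\Longrightarrow\quad w\le g/c\ \text{ in }S .
\end{equation}
To see this, evaluate at a maximum of $w-\delta(1+t^2+|x|^2)^{1/4}$ and let $\delta\to0$.

Next we introduce the norms to be estimated. Choose $\varphi_1\in C_0^\infty((0,1/4))$ and an even $\varphi_2\in C_0^\infty(B_{1/2})$, each with integral one and vanishing first and second moments. If $\sigma>1$, let
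\[
P_jv(t,x)=\iint v(t-2^{-j\sigma}s,x-2^{-j}y)\varphi_1(s)\varphi_2(y)\,ds\,dy .
\]
If $\sigma=1$, convolve in $x$ only. Set
\[
\mu_j(v)=2^{j\sigma}\|v-P_jv\|_0,\qquad\|v\|_B=\|v\|_0+\sum_{j\ge0}\mu_j(v),\qquad\|v\|_H=\|v\|_0+\sup_{j\ge0}2^{j\alpha}\mu_j(v).
\]
Then $\mu_j(v)\le C2^{j\sigma}\|v\|_0$ and $\|v\|_B\le C\|v\|_H$. By Taylor's formula, $\|v\|_H<\infty$ for $v\in\cX$. Write $m_0=\|v\|_0$ and $m_j=\mu_j(v)+\mu_{j-1}(v)$ for $j\ge1$.

\begin{lemma}\label{lemLP}
Let $v$ be uniformly continuous with $\|v\|_B<\infty$, and let $\|\cL\|\le1$.

(i) The function $\cL v$ exists as a principal value and is uniformly continuous, uniformly in $\cL$. It satisfies $\|\cL v\|_0\le C\|v\|_B$ and has modulus $C\sum_j\min\{1,2^jr\}m_j$. In particular, $[\cL v]_\alpha\le C\|v\|_H$.

(ii) For $r>0$ and $z\in S$, we have $[v]^x_{\sigma;Q_r(z)}\le C\sum_j\min\{1,2^jr\}^{2-\sigma}m_j$ if $\sigma>1$.

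(iii) Let $\eta\in C^3(S)$ and $[\cL,\eta]v=\cL(\eta v)-\eta\cL v$. For each integer $m\ge0$, put $\langle v\rangle_m=4^m\|v\|_0+2^{-m\alpha}\|v\|_B$. Then
\[
\|v\|_\alpha\le C\langle v\rangle_m,\qquad\|[\cL,\eta]v\|_\alpha\le C\|\eta\|_{C^3}\langle v\rangle_m,\qquad\text{and}\quad\|Dv\|_\alpha\le C\langle v\rangle_m\ \text{ if }\sigma>1 .
\]
\end{lemma}
\begin{proof}
We have $v=\sum_jv_j$, where $v_0=P_0^2v$ and $v_j=(P_j+P_{j-1})(P_j-P_{j-1})v$. These pieces satisfy
\begin{equation}\label{pieces}
\|\partial_t^iD^kv_j\|_0\le C2^{j(i\sigma+k-\sigma)}m_j,
\end{equation}
where $i=0$ if $\sigma=1$. Since $(2-\sigma)\int_{B_r}|y|^{2-d-\sigma}|a|\,dy\le C\|a\|_*r^{2-\sigma}$, formula \eqref{scale} gives
\[
\|\cL V\|_0\le C\big(r^{-\sigma}\|V\|_0+r^{1-\sigma}\|DV\|_0+r^{2-\sigma}\|D^2V\|_0\big),\qquad 0<r\le1 .
\]
Apply this with $r=2^{-j}$ to $v_j$ and to its first derivatives. We find that $\cL v_j$ is bounded by $Cm_j$ and has modulus $C\min\{1,2^jr\}m_j$. Replacing $a$ by $a1_{|y|>\ep}$ does not increase $\|\cL\|$, so the principal value exists and equals $\sum_j\cL v_j$. This proves (i). Part (ii) follows by summing \eqref{pieces} with $k=1,2$.

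For (iii) we use the identity
\[
[\cL,\eta]V=V\cL\eta+(2-\sigma)\int\big(V(\cdot+y)-V\big)\big(\eta(\cdot+y)-\eta\big)\frac{a(y)}{|y|^{d+\sigma}}\,dy .
\]
It gives $\|[\cL,\eta]V\|_0\le C\|\eta\|_{C^2}(\|V\|_0+[V]^x_\nu)$. By the product rule and \eqref{pieces}, each of the three norms in (iii), evaluated on $v_j$, is at most $C2^{j(\nu+\alpha-\sigma)}m_j$, with an extra factor $\|\eta\|_{C^3}$ for the commutator. Now use $m_j\le C2^{j\sigma}\|v\|_0$ for $j\le m$, and $\nu+\alpha-\sigma\le-\alpha$ for $j>m$.
\end{proof}

\section{Dini estimates for $\sigma\in[1,2)$}\label{sec3}
Until the proof of Theorem \ref{thm1}, the data are defined on $S$, the operators $\cL_\beta(z)$ belong to $\fL$, and the equation is concave if $\sigma>1$. The functions $f_\beta$ are bounded and uniformly continuous, uniformly in $\beta$.

\subsection{Equations in the whole space}
We need a Schauder estimate in which the H\"older constant of the coefficients multiplies only the weaker norm $\|\cdot\|_B$.

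\begin{lemma}\label{lemtame}
There is $\ep_0=\ep_0(d,\sigma,\lambda,\Lambda,N_0)>0$, uniform as $\sigma\to2$, with the following property. If $\cL_\beta$ has modulus $\min\{\ep_0,Ar^\alpha\}$ on $(0,\infty)$ and $V\in\cX$ solves $\partial_tV=I[V]$ in $S$, then
\[
\|V\|_H\le C\Big(\|V\|_0+\sup_\beta[f_\beta]_\alpha+A\|V\|_B\Big).
\]
\end{lemma}
\begin{proof}
We first take $A=0$, and write the equation with the operators $\cL_\beta+\cK$ and the free terms $f_\beta-\cK V$.

\emph{Case 1: $\sigma>1$.} Move the drift terms into the free terms and apply Proposition \ref{propDZ} in every $Q_1(z)$. By Taylor's formula,
\[
\|V\|_H\le C\Big(\|V\|_\alpha+\|DV\|_\alpha+\sup_\beta[f_\beta]_\alpha\Big).
\]
Lemma \ref{lemLP}(iii) with a large $m$ finishes this case.

\emph{Case 2: $\sigma=1$.} Now the operators depend on $t$ only. Put $X=[DV]_\alpha$ and $F=\sup_\beta[f_\beta-\cK V]_\alpha$. We may assume $X>0$. Let $\theta\in(0,1/2)$, $0<|h|\le\theta$, and $r=|h|/\theta$. The function $w=V(t,x+h)-V(t,x)$ satisfies the inequalities of Proposition \ref{propCD} in $S$ with $g=F|h|^\alpha$, and $[w]_\alpha\le X|h|$.

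Fix $z_0\in S$ and let $\Psi(x)=(r^2+|x-x_0|^2)^{\alpha/2}$. By \eqref{scale}, $|(\cL+\cK)\Psi|\le Cr^{\alpha-1}$ for $\cL\in\fL$. The maximum principle in $[t_0-r,t_0]\times\bR^d$ therefore gives
\[
|w(t,x)-w(t_0-r,x_0)|\le X|h|\Psi(x)+(t-t_0+r)\big(CX|h|r^{\alpha-1}+F|h|^\alpha\big).
\]
Apply Proposition \ref{propCD} to $w-w(t_0-r,x_0)$, rescaled from $Q_r(z_0)$. We obtain
\[
|w(t_0,x_0)-w(t_0,x_0-h)|\le C\theta^{\alpha_0}\big(X|h|r^\alpha+Fr|h|^\alpha\big)\le C\big(\theta^{\alpha_0-\alpha}X+\theta^{-1}F\big)|h|^{1+\alpha}.
\]
The left-hand side is a centered second difference of $V$. For $|h|>\theta$ that difference is at most $4\theta^{-2}\|V\|_0|h|^{1+\alpha}$. As $\varphi_2$ is even, it follows that
\[
\|V\|_H\le C\theta^{\alpha_0-\alpha}X+C_\theta(F+\|V\|_0).
\]
Lemma \ref{lemLP}(i) gives $X\le C\|V\|_H$. Choose $\theta$ small, and then absorb the term $[\cK V]_\alpha$ by Lemma \ref{lemLP}(iii).

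For general $A$, let $\cL^0_\beta=\cL_\beta(0,0)$ if $\sigma>1$, and $\cL^0_\beta=\cL_\beta(t,0)$ if $\sigma=1$. By Lemma \ref{lemLP}(i),
\[
[(\cL_\beta-\cL_\beta^0)V]_\alpha\le C\big(A\|V\|_B+\ep_0\|V\|_H\big).
\]
Apply the case $A=0$ to the operators $\cL_\beta^0$ and take $\ep_0$ small.
\end{proof}

We call the family $\{\cL_\beta\}$ \emph{semilinear} if
\[
\cL_\beta(z)v=(L_\lambda-\cK)v+\int_{B_1}\big(v(t,x+y)-v(t,x)\big)k_\beta(z,y)\,dy,
\]
where $k_\beta\ge0$ and $z\mapsto k_\beta(z,\cdot)\in L_1(B_1)$ is bounded and Lipschitz, uniformly in $\beta$. These bounds on $k_\beta$ enter none of the estimates below.

\begin{lemma}\label{lemsolve}
Let $\{\cL_\beta\}$ be semilinear. Let $c\ge1$ and $f_\beta$ be bounded Lipschitz functions on $S$, uniformly in $\beta$. Then $\partial_tv+cv=I[v]$ has a solution $v\in\cX$.
\end{lemma}
\begin{proof}
Let $M=\sup c+\sup\|k_\beta(z,\cdot)\|_{L_1}$. The equation reads $(\partial_t-L_\lambda+\cK+M)v=G(v)$, where
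\[
G(v)=\infsup_\beta\Big(\int v(t,x+y)k_\beta\,dy+\Big(M-c-\int k_\beta\,dy\Big)v+f_\beta\Big).
\]
The linear maps inside are positive and have mass at most $M-1$. Hence
\[
\|G(v)-G(v')\|_0\le(M-1)\|v-v'\|_0,\qquad\Lip G(v)\le(M-1)\Lip v+C'(1+\|v\|_0)
\]
for some $C'$. The inverse of $\partial_t-L_\lambda+\cK+M$ is convolution with a positive measure of mass $1/M$ supported in $\{t\ge0\}$. So the Picard iteration converges to a bounded Lipschitz fixed point $v$. Then $\partial_tv-L_\lambda v$ is bounded and Lipschitz, and $v\in\cX$ by the Schauder theory of the fractional heat equation.
\end{proof}

\begin{proposition}\label{propglobal}
Decrease $\ep_0$ if necessary. Let $\{\cL_\beta\}$ be semilinear with a regular modulus $\omega_1\le\ep_0$, and let $f_\beta$ have a regular modulus $\omega_2$. If $v\in\cX$ solves $\partial_tv=I[v]$ in $S$, then for $j\ge0$ and $r=2^{-j}$,
\begin{equation}\label{glob1}
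\mu_j(v)\le C\big(\omega_2(r)+(\omega_1(r)+r^\alpha)\|v\|_B\big).
\end{equation}
If $|\omega_1|_D<\infty$, there is $m_*$, depending also on $\omega_1$, such that
\begin{equation}\label{glob2}
\|v\|_B\le C\Big(4^m\|v\|_0+\sum_{j\ge m}\omega_2(2^{-j})\Big)\qquad\text{for all }m\ge m_* .
\end{equation}
\end{proposition}
\begin{proof}
Mollify $\cL_\beta$ and $f_\beta$ with a nonnegative kernel over backward cylinders of radius $r$. If $\sigma=1$, mollify at scale $r$ in $x$ only, and then mollify $f_\beta$ in $t$ over an interval so short that it changes by at most $\omega_2(r)$. This gives a semilinear family $\cL_\beta^r\in\fL$ and Lipschitz functions $f^r_\beta$ with
\[
\|\cL^r_\beta-\cL_\beta\|\le\omega_1(r),\qquad|f_\beta^r-f_\beta|\le2\omega_2(r),\qquad[f_\beta^r]_\alpha\le Cr^{-\alpha}\omega_2(r).
\]
In addition, $\cL_\beta^r$ has modulus $s\mapsto\min\{\ep_0,Cr^{-\alpha}\omega_1(r)s^\alpha\}$. For distances above $r$, the two H\"older bounds use that the moduli are regular.

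Let $I^r$ be the corresponding operator. By Lemma \ref{lemsolve} there is $V\in\cX$ with
\[
\partial_tV=I^r[V]+r^{-\sigma}(v-V)\quad\text{in }S .
\]
Put $w=v-V$ and $e=2\omega_2(r)+C\omega_1(r)\|v\|_B$, so that $|I[v]-I^r[v]|\le e$. Since $\partial_tw+r^{-\sigma}w=I[v]-I^r[V]$, we have
\[
\cM^-w-e\le\partial_tw+r^{-\sigma}w\le\cM^+w+e .
\]
By \eqref{mp} and then \eqref{holder}, $\|w\|_0\le r^\sigma e$ and $[w]_\alpha\le Cr^{\sigma-\alpha}e$. Lemma \ref{lemtame}, with the free terms $f_\beta^r+r^{-\sigma}w$, gives
\[
r^\alpha\|V\|_H\le C\big(r^\alpha\|v\|_0+e+\omega_1(r)\|V\|_B\big).
\]
For $i\le j$ we have $\mu_i(V)\le\mu_i(v)+C2^{(i-j)\sigma}e$, and for $i>j$ we have $\mu_i(V)\le2^{-i\alpha}\|V\|_H$. Thus $\|V\|_B\le\|v\|_B+Ce+Cr^\alpha\|V\|_H$. For small $\ep_0$ the last term can be absorbed, and we get $r^\alpha\|V\|_H\le C(r^\alpha\|v\|_0+e)$. Since $\mu_j(v)\le Ce+r^\alpha\|V\|_H$, this proves \eqref{glob1}.

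Choose $m_*$ with $C\sum_{j\ge m_*}(\omega_1(2^{-j})+2^{-j\alpha})\le1/2$. Summing \eqref{glob1} over $j\ge m$, and using $\mu_j(v)\le C4^j\|v\|_0$ for $j<m$, we obtain \eqref{glob2}.
\end{proof}

\subsection{Localization}
For $k\ge1$ let $R_k=1-2^{-k}$. Choose smooth functions $0\le\eta_k\le1$ on $S$, equal to $1$ in $Q_{R_k}$ and supported in $Q_{R_k+2^{-k-2}}$, whose derivatives of order $i$ are bounded by $C_i2^{ik}$.

\begin{proposition}\label{proplocal}
Let $\{\cL_\beta\}$ be as in Proposition \ref{propglobal}. Let $\omega$ be a regular modulus with $|\omega|_D<\infty$ and $\omega(r)\ge\omega_1(r)+r^\alpha$ for $r\le1$. Suppose that $v\in\cX$ solves $\partial_tv=I[v]$ in $Q_1$, that $\|v\|_0+\|f_0\|_{L_\infty(Q_1)}\le\omega(1)$, and that $v$ and $f_\beta$ have modulus $\omega$ in $Q_2$. Then
\[
\mu_j(\eta_1v)\le C\omega(2^{-j})\qquad\text{for all }j\ge0,
\]
where $C$ depends also on $\omega_1$ and on an upper bound for $|\omega|_D$.
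\end{proposition}
\begin{proof}
Let $U_k=\eta_kv$, $A_k=\|U_k\|_B$, and $W=(1-\eta_{k+1})v$. Since $v\in\cX$, we have $A_k\le C_v8^k$ for some constant $C_v$. On $\supp\eta_k$ the integral $\cL_\beta W$ involves only $2^{-k-2}\le|y|<1$. Hence $|\cL_\beta v|$ and $|f_0|$ are bounded there by $\Theta:=C(A_{k+1}+4^k)$.

Let $T_s$ be truncation to $[-s,s]$, and let $\tilde f_\beta=T_{3\Theta}f_\beta$. On $\supp\eta_k$,
\[
T_{2\Theta}(\cL_\beta v+f_\beta)=T_{2\Theta}(\cL_\beta v+\tilde f_\beta).
\]
Truncation commutes with $\inf$ and $\sup$, and both $\infsup(\cL_\beta v+f_\beta)$ and $\infsup(\cL_\beta v+\tilde f_\beta)$ lie in $[-2\Theta,2\Theta]$. So these two quantities are equal. Consequently $\partial_tU_k=\infsup_\beta(\cL_\beta U_k+g_\beta)$ in $S$, where
\[
g_\beta=\eta_k\tilde f_\beta+v\,\partial_t\eta_k+\eta_k\cL_\beta W-[\cL_\beta,\eta_k]U_{k+1}.
\]
For $r\le1$, the first term has modulus $\omega(r)+C2^k\Theta r$, and the second and third have modulus $C8^k\omega(r)$. By Lemma \ref{lemLP}(iii), the fourth has modulus $C8^k(\omega_1(r)+r^\alpha)\langle U_{k+1}\rangle_m$ for every $m\ge0$. Each term is also bounded by a constant times the value of its modulus at $r=1$. So $g_\beta$ has the regular modulus
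\begin{equation}\label{om2}
\omega_2(r)=C8^k\Big(\big(4^m+2^{-m\alpha}A_{k+1}\big)\omega(r)+A_{k+1}r^\alpha\Big).
\end{equation}
Now \eqref{glob2} gives $A_k\le C8^k(4^m+2^{-m\alpha}A_{k+1})$ for every $m\ge m_*$. Taking $m=m_*+\lceil(3k+l)/\alpha\rceil$, we obtain
\[
A_k\le C2^{-l}A_{k+1}+C_l2^{pk},\qquad p=3+6/\alpha .
\]
Fix $l$ with $C2^{-l}\le2^{-p-1}$ and iterate. Because $A_k\le C_v2^{pk}$, this yields $A_1+A_2\le C$. The conclusion follows from \eqref{glob1} and \eqref{om2} with $k=1$ and $m=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We normalize $E_0=1$ and proceed in five steps.

\emph{Step 1. Reduction.} Fix $z_0\in Q_{3/4}$ and a number $R<1/64$ to be chosen in Step 2. Write $\cL_\beta$ as in \eqref{scale} with $r=R$, and move the integral over $|y|>R$ into $f_\beta$. That integral is bounded by $C_R$, has modulus $C_R(\omega_u+\omega_\cL)$, and is uniformly continuous in $Q_{8R}(z_0)$. Then rescale $Q_R(z_0)$ to $Q_1$. The new drift at scale $r$ is $R^{\sigma-1}b^{(Rr)}$, so neither $\|\cL_\beta\|$ nor the norms of differences increase.

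Extend $u$ and the data from $\overline{Q_8}$ to $S$ by composing with the nearest-point projection. Keeping the same letters, we arrive at the following situation. The function $u$ is bounded, uniformly continuous, and solves \eqref{eq} in $Q_7$ with $\cL_\beta\in\fL$. We have $\|u\|_0+\|f_0\|_0\le C_R$, and $u$ and $f_\beta$ have modulus $C_R\hat\omega$ in $S$. The operators have modulus $\omega_\cL(16R\min\{r,1\})$.

\emph{Step 2. Semilinear approximation.} Let $\ep\in(0,1)$, with $\ep^{\sigma-1}\le2-\sigma$ if $\sigma>1$. We have
\[
b^{(\ep)}=b^{(1)}-(2-\sigma)\int_{B_1\setminus B_\ep}ya(y)|y|^{-d-\sigma}\,dy .
\]
Therefore $\frac{\ep^{\sigma-1}}{2-\sigma}|b^{(\ep)}|\le C\|\cL\|$ for every operator $\cL$. For $\cL\in\fL$ define $a^\ep=a$ outside $B_\ep$, $a^\ep=\lambda$ in $B_{\ep/2}$, and
\[
a^\ep(y)=\Lambda_1+c_1\frac{\ep^{\sigma-1}}{2-\sigma}\,\frac{b^{(\ep)}\cdot y}{|y|}\quad\text{in }B_\ep\setminus B_{\ep/2},\qquad\frac1{c_1}=\int_{B_1\setminus B_{1/2}}\frac{y_1^2\,dy}{|y|^{d+\sigma+1}} .
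\]
Here $\Lambda_1=\lambda+CN_0$ is chosen so that $a^\ep\ge\lambda$ in $B_1$. Set
\[
\cL^\ep v=(L_\lambda-\cK)v+(2-\sigma)\int_{B_1}\big(v(x+y)-v(x)\big)\frac{a^\ep(y)-\lambda}{|y|^{d+\sigma}}\,dy .
\]
By the choice of $c_1$, the drift of $\cL^\ep$ at scale $r$ equals $b^{(r)}$ for $r\ge\ep$. For $r<\ep$ it equals $b^{(\ep)}$ times a number in $[0,1]$ that does not depend on $\cL$. Thus $\cL^\ep$ lies in the class $\fL$ with larger constants $\Lambda'$ and $N_0'$ independent of $\ep$, and
\begin{equation}\label{approx}
\|\cL_1^\ep-\cL_2^\ep\|\le C_1\|\cL_1-\cL_2\|,\qquad\|(\cL^\ep-\cL)V\|_0\le C\ep^{2-\sigma}\|D^2V\|_0 .
\end{equation}
From now on $\fL$, $\cM^\pm$, $\alpha$, and $\ep_0$ refer to $(\lambda,\Lambda',N_0')$. Fix $R$ with $C_1\omega_\cL(16R)\le\ep_0$, and let $\omega_1$ be the regular modulus obtained from $C_1\omega_\cL(16R\,\cdot)$ by Lemma \ref{lemmod}. (We may assume $\omega_\cL>0$.)

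Mollify $\cL_\beta^\ep$, $f_\beta$, and $u$ in $(t,x)$ at scale $\ep$, using a nonnegative kernel and past times. This preserves all the moduli. It produces a semilinear operator $I^\ep$ and a Lipschitz function $u^\ep$. By (H2), \eqref{approx}, and \eqref{pieces},
\begin{equation}\label{consist}
\|I^\ep[v]-I[v]\|_0\le o(1)\,(1+\|v\|_B)+C\sum_{j\ge0}\min\{1,2^j\ep\}^{2-\sigma}m_j,
\end{equation}
where $o(1)\to0$ as $\ep\to0$, independently of $v$.

\emph{Step 3. Penalization.} Take a smooth $0\le\zeta\le1$ with $\zeta=0$ in $Q_4$ and $\zeta=1$ outside $Q_5$. For $n\ge1$ let $c=1+n\zeta$. By Lemma \ref{lemsolve} there is $v\in\cX$ with
\[
\partial_tv=I^\ep[v]+c\,(u^\ep-v)\quad\text{in }S .
\]
Applying \eqref{mp} to $\pm v-\|u\|_0$ gives $\|v\|_0\le C$ for small $\ep$. By \eqref{holder}, $[v]_{\alpha;Q_2}\le C$ and $[v]_\alpha\le C_n$. Recall that $\hat\omega(r)\ge r^\alpha$ for $r\le1$. So the term $c(u^\ep-v)$ has modulus $C\hat\omega$ in $Q_2$ and modulus $C_n\hat\omega$ in $S$. We include it in the free terms. Propositions \ref{proplocal} and \ref{propglobal} then give, uniformly for small $\ep$,
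\begin{equation}\label{unif}
\mu_j(\eta_1v)\le C\hat\omega(2^{-j}),\qquad\mu_j(v)\le C_n\hat\omega(2^{-j}).
\end{equation}
By the second bound and \eqref{consist}, we can choose $\ep=\ep_n$ so small that the corresponding solution $v_n$ satisfies
\begin{equation}\label{almost}
\big|\partial_tv_n-I[v_n]+c\,(v_n-u)\big|\le1/n\quad\text{in }S .
\end{equation}

\emph{Step 4. Uniform convergence of $v_n$ to $u$.} Given $\delta>0$, choose a smooth bounded $\Psi\ge u$ with bounded derivatives, such that $\Psi\le u+\delta$ outside $Q_6$ and $\Psi\ge\sup_n\|v_n\|_0$ in $Q_5$. Where $v_n>\Psi$ we have $c=n+1$, and so by \eqref{almost},
\[
\partial_t(v_n-\Psi)+(n+1)(v_n-\Psi)\le\cM^+(v_n-\Psi)+C_\delta .
\]
By \eqref{mp}, $v_n\le\Psi+C_\delta/n$. Together with the symmetric lower bound, this shows that $\delta_n:=\sup_{S\setminus Q_6}|v_n-u|\to0$.

Suppose that $\sup_S(u-v_n)>\delta_n$. Then the supremum is attained in $\overline{Q_6}$. Test $u$ with mollifications $V$ of $v_n$. Since $v_n\in\cX$, the functions $\partial_tV-I[V]$ converge uniformly to $\partial_tv_n-I[v_n]$. Hence $\partial_tv_n\le I[v_n]$ at some maximum point of $u-v_n$, and \eqref{almost} gives $u-v_n\le1/n$. The same argument applies to $v_n-u$. Therefore $\|v_n-u\|_0\le\delta_n+1/n\to0$.

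\emph{Step 5. Conclusion.} By \eqref{unif}, $\mu_j(\eta_1u)\le C\hat\omega(2^{-j})$. By dominated convergence, $\|\eta_1(v_n-u)\|_B\to0$. Split the integrals at $|y|=1/4$ as in \eqref{scale}, and note that $\eta_1=1$ in $Q_{1/2}$. Lemma \ref{lemLP}(i) shows that $I[v_n]\to I[u]$ uniformly in $Q_{1/4}$. By \eqref{almost}, $\partial_tu$ exists and equals $I[u]$ there.

Return to the original variables and let $\|\cL\|\le1$. In $Q_{R/4}(z_0)$, the part of $\cL u$ coming from $|y|>R/4$ is bounded by $C$ and has modulus $C\omega_u$. By Lemmas \ref{lemLP}(i) and \ref{lemmod}, the remaining part is bounded by $C$ and has modulus $C\omega^\sharp$. The equation gives the same bounds for $\partial_tu$. The assertions on $[u]^x_\sigma$ follow from Lemma \ref{lemLP}(ii) if $\sigma>1$, and from the bound for $Du$ if $\sigma=1$. Since $z_0\in Q_{3/4}$ is arbitrary, the theorem is proved. \qed

\section{Supercritical drifts: the case $\sigma\in(0,1)$}\label{sec4}
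Let $\cC$ be the set of continuous, concave, nondecreasing functions on $[0,\infty)$ that vanish at $0$ and are constant on $[1,\infty)$. We write $\phi'$ for the right derivative. With $c_*=2^\sigma(2-\sigma)\lambda c_{d,\sigma}/\sigma$, define for $r>0$
\begin{align*}
\cD\phi(r)&=\sigma c_*\int_0^\infty\big(\phi(s)-\phi(r)\big)\big(|s-r|^{-1-\sigma}-(s+r)^{-1-\sigma}\big)\,ds-2c_*r^{-\sigma}\phi(r),\\
\cH\phi(r)&=\int_0^\infty\big(\phi(r+s)-\phi(r)\big)s^{-1-\sigma}\,ds .
\end{align*}
The kernel of $\cD$ is positive. So if a smooth $\tilde\phi$ touches $\phi\in\cC$ from above at $r$ and $\tilde\phi\ge\phi$ on $(0,\infty)$, then
\begin{equation}\label{touch}
\cD\phi(r)\le\cD\tilde\phi(r),\qquad\phi'(r)\le\tilde\phi'(r).
\end{equation}
By concavity, every $\phi\in\cC$ satisfies
\begin{equation}\label{Hbound}
\cH\phi(r)\le C\phi(1)r^{-\sigma},\qquad\cH\phi(r)\le\int_0^\infty\phi(s)s^{-1-\sigma}\,ds .
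\end{equation}

\begin{lemma}\label{lemD}
(i) We have $\cD1=-2c_*r^{-\sigma}$ and $\cD r^\gamma=-\gamma\kappa(\gamma)r^{\gamma-\sigma}$ for $\gamma\in(0,1)$. The function $\kappa$ is smooth and positive on $(0,1)$, with $\kappa'<0$ and $\kappa(\sigma)=\kappa_*$.

(ii) For $\phi\in\cC$, we have $\cD\phi(r)\le-\frac12c_*r^{1-\sigma}\big(\phi'(r/2)-\phi'(r)\big)$.
\end{lemma}
\begin{proof}
Let $h(\tau)=\sgn(1-\tau)|1-\tau|^{-\sigma}+(1+\tau)^{-\sigma}$. Then $h\ge1$ on $(0,1)$, $h<0$ on $(1,\infty)$, and $\int_0^\infty h\,d\tau=0$. Moreover, $h'/\sigma$ is the kernel of $\cD$ at $r=1$, and $h(0)=2$. If $\phi(0)=0$, integration by parts gives
\[
\cD\phi(r)=-c_*r^{1-\sigma}\int_0^\infty\phi'(r\tau)h(\tau)\,d\tau=-c_*r^{1-\sigma}\int_0^\infty\big(\phi'(r\tau)-\phi'(r)\big)h(\tau)\,d\tau .
\]
For concave $\phi$ the last integrand is nonnegative. Keeping only $\tau<1/2$ proves (ii). For powers we obtain
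\[
\kappa(\gamma)=c_*\int_0^\infty\tau^{\gamma-1}h(\tau)\,d\tau .
\]
Here $\kappa(1)=0$, and $\kappa'<0$ because $h(\tau)\log\tau<0$. Finally,
\begin{align*}
\frac{\kappa(\sigma)}{c_*}&=\int_0^1\tau^{\sigma-1}(1-\tau)^{-\sigma}\,d\tau+\int_0^\infty\big(\tau^{\sigma-1}(1+\tau)^{-\sigma}-\tau^{-\sigma}(1+\tau)^{\sigma-1}\big)\,d\tau\\
&=\frac{\pi}{\sin\pi\sigma}+\int_0^1\frac{s^{\sigma-1}-s^{-\sigma}}{1-s}\,ds=\frac{\pi}{\sin\pi\sigma}+\pi\cot\pi\sigma=\pi\cot\frac{\pi\sigma}2 .\qedhere
\end{align*}
\end{proof}

For nondecreasing $g\ge0$, summation over dyadic annuli gives
\begin{equation}\label{annuli}
(2-\sigma)\int g(|y|)\frac{|a(y)|}{|y|^{d+\sigma}}\,dy\le C_0\|a\|_*\int_0^\infty g(s)s^{-1-\sigma}\,ds .
\end{equation}
With this constant $C_0=C_0(d,\sigma)$, define
\[
\cG\phi=\cD\phi+\omega_b\,\phi'+C_0\,\omega_a\,\cH\phi .
\]

\begin{proposition}\label{propdouble}
Let $u$ be bounded and uniformly continuous in $[-1,0]\times\bR^d$, and let it solve \eqref{eq} in $(-1,0]\times B_3$. Assume there that (H1), (H2), and the first inequality in \eqref{oneside} hold, and that $a_\beta$ has modulus $\omega_a$. Let $N\ge1$ and $\phi,\psi\in\cC$, with $0<\psi(1)\le N\min\{1,\phi(1)\}$. Suppose that $u$ has modulus $N\psi$ on $(0,\infty)$, that $f_\beta$ has modulus $N\psi$ on $(0,1)$, and that
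\[
\omega_a\le\psi,\qquad\cG\psi\le0,\qquad\cG\phi\le-\psi/N\qquad\text{on }(0,1).
\]
Then $u$ has modulus $M\phi$ in $Q_{1/2}$, where $M=M(d,\sigma,\Lambda,N_0,N)$.
\end{proposition}
\begin{proof}
Choose a smooth $0\le\zeta\le N$ with $\zeta=0$ in $Q_{1/2}$ and $\zeta=N$ outside $Q_{3/4}$. Let $M\ge N^2$, and suppose that
\[
u(t,x)-u(t,x')-M\phi(|x-x'|)-\zeta(t,x)\psi(|x-x'|)
\]
has a positive supremum. The expression is nonpositive if $\zeta(t,x)=N$, if $|x-x'|\ge1$, or if $x=x'$. So the supremum is attained at a point $(t,x,x')$ with $(t,x)\in Q_{3/4}$ and $r=|x-x'|\in(0,1)$. We suppress the time $t$ and put $\Phi(s)=M\phi(s)+\zeta(t,x)\psi(s)$. Then $u(x)-u(x')\ge\Phi(r)$, and for all $\xi,\xi'\in\bR^d$,
\begin{equation}\label{max}
u(\xi)-u(\xi')-\big(u(x)-u(x')\big)\le\Phi(|\xi-\xi'|)-\Phi(r)+C\min\{1,|\xi-x|\}\,\psi(|\xi-\xi'|).
\end{equation}
Here and below, $C$ is independent of $M$.

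\emph{Step 1. The viscosity inequality.} Replace $\phi$ and $\psi$ by their tangent lines at $r$ with slopes $\phi'(r)$ and $\psi'(r)$. Add the squared distance to $(t,x,x')$ to the resulting test function, so that the maximum is strict. Double the time variable with the penalty $(t-t')^2/\ep$. Write the two viscosity inequalities at the new maximum point, using the test functions in balls of a small radius $\delta$, and subtract them. The derivatives of the penalty cancel, and a difference of two inf-sups is at most the supremum of the differences.

Let $L^\delta_\beta$ denote the integral over $|y|>\delta$, and let $e=(x-x')/r$. Sending $\ep\to0$ and using (H2), we obtain
\begin{multline*}
\psi(r)\,\partial_t\zeta\le\sup_\beta\Big(L^\delta_\beta u(x)-L^\delta_\beta u(x')+\Phi'(r)\big(b_\beta(x)-b_\beta(x')\big)\cdot e\\
+\psi(r)\,b_\beta(x)\cdot D\zeta+f_\beta(x)-f_\beta(x')\Big)+O(\delta^{1-\sigma}).
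\end{multline*}
By \eqref{max}, the positive part of $u(x+y)-u(x)$ and the negative part of $u(x'+y)-u(x')$ are $O(|y|)$. Since $a_\beta\ge\lambda$, the last inequality forces the two remaining parts to be integrable against $|y|^{-d-\sigma}$ as well. We may therefore let $\delta\to0$, and \eqref{oneside} gives
\begin{equation}\label{visc}
0\le\sup_\beta\big(L_\beta u(x)-L_\beta u(x')\big)+\omega_b(r)\Phi'(r)+C\psi(r).
\end{equation}

\emph{Step 2. The nonlocal terms.} Fix $\beta$, and write $a=a_\beta(t,x,\cdot)$ and $a'=a_\beta(t,x',\cdot)$. With $a_0=\min\{a,a'\}-\lambda\ge0$, we have
\[
a=\lambda+a_0+(a-a')^+,\qquad a'=\lambda+a_0+(a'-a)^+ .
\]
By \eqref{max} with $(\xi,\xi')=(x+y,x'+y)$, the contribution of $a_0$ to $L_\beta u(x)-L_\beta u(x')$ is at most $C\psi(r)$. For the last terms, use \eqref{max} with $(x+y,x')$ and with $(x,x'+y)$, and then \eqref{annuli}. Their contribution is at most
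\[
C_0\,\omega_a(r)\cH\Phi(r)+C\omega_a(r)\le C_0\,\omega_a(r)\cH\Phi(r)+C\psi(r).
\]

It remains to estimate $L_\lambda u(x)-L_\lambda u(x')$. Choose coordinates with $x=-x'=(r/2)e_1$. Let $\xi^*$ be the reflection of $\xi$ in $\{\xi_1=0\}$, let $W(\xi)=u(\xi)-u(\xi^*)$, and let $k(y)=(2-\sigma)\lambda|y|^{-d-\sigma}$. Since $W$ is odd in $\xi_1$,
\begin{multline*}
L_\lambda u(x)-L_\lambda u(x')=L_\lambda W(x)\\
=\int_{\xi_1>0}\big(W(\xi)-W(x)\big)\big(k(\xi-x)-k(\xi-x')\big)\,d\xi-2W(x)\int_{\xi_1>0}k(\xi-x')\,d\xi .
\end{multline*}
The difference of the kernels is nonnegative. Apply \eqref{max} with $\xi'=\xi^*$, and use $W(x)\ge\Phi(r)$. After integrating in $\xi_2,\dots,\xi_d$ and substituting $s=2\xi_1$, the terms containing $\Phi$ give exactly $\cD\Phi(r)$. For the error term put $y=\xi-x$. Then
\[
\psi(2\xi_1)\le(1+2|y|/r)\psi(r),\qquad k(\xi-x)-k(\xi-x')\le Ck(y)\min\{1,r/|y|\}.
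\]
So the error is at most $C\psi(r)\int\min\{1,|y|\}k(y)\,dy\le C\psi(r)$.

Inserting these bounds in \eqref{visc}, we find
\[
0\le M\cG\phi(r)+\zeta\,\cG\psi(r)+C\psi(r)\le(C-M/N)\psi(r).
\]
This is impossible for large $M$. Since $\zeta=0$ in $Q_{1/2}$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Normalize $E=1$ in (i) and (ii), and $E+M_0=1$ in (iii). Take $\eta\in C_0^\infty(B_3)$ with $\eta=1$ in $B_2$. The function $\eta u$ solves \eqref{eq} in $Q_1$ with $f_\beta$ replaced by $f_\beta+L_\beta((1-\eta)u)$. It is bounded by $C$, and both it and the new free terms have modulus $C(\omega_u+\omega_f+\omega_a+r)$. Fix $z_0\in Q_{3/4}$ and rescale $Q_R(z_0)$ to $Q_1$, where $R$ is small. The moduli $\omega_a$ and $\omega_b$ become $\omega_a(Rr)$ and $R^{\sigma-1}\omega_b(Rr)$, and $N_0$ becomes $R^{\sigma-1}N_0$. Below, $\cG$ is formed with the rescaled moduli.

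(i) Choose $\kappa_0<\kappa_*$ such that $R^{\sigma-1}\omega_b(Rr)\le\kappa_0r^{1-\sigma}$ for all $r\le1$ and all small $R$. Choose $\alpha<1-\sigma$ with $\kappa(\sigma+\alpha)>\kappa_0$, and let $\cG_0=\cD+\kappa_0r^{1-\sigma}\partial_r$. By Lemma \ref{lemD}(i), there is $c>0$ such that
\[
\cG_0r^\gamma\le-c\,r^{\gamma-\sigma}\qquad\text{for }\gamma\in\{0,\alpha,\sigma,\sigma+\alpha\}.
\]
Given $\ep_1\in(0,1)$, take $R$ so small that $|\omega_a(R\,\cdot)|_D\le\ep_1$. Set
\[
\omega_R(r)=\omega_u(r)+\omega_f(r)+r+\ep_1^{-1}\omega_a(Rr),\qquad\psi=\hat\omega_R,\qquad\phi(r)=\min\{r,1\}^\sigma\psi(r).
\]
Then $|\omega_R|_D\le4$ and $\omega_a(Rr)\le\ep_1\psi(r)$. Both $\psi$ and $\phi$ belong to $\cC$, since $\phi$ is the minimum of $\omega_R(1)$ and of functions $Ar^\sigma+Br^{\sigma+\alpha}$. At each $r<1$, $\psi$ is touched from above by some $A+Br^\alpha$, and $\phi$ by $Ar^\sigma+Br^{\sigma+\alpha}$. So \eqref{touch} gives $\cG_0\psi\le-cr^{-\sigma}\psi$ and $\cG_0\phi\le-c\psi$. By \eqref{Hbound} and Lemma \ref{lemmod}, $\cH\psi\le Cr^{-\sigma}$ and $\cH\phi\le C$, with $C$ independent of $\ep_1$. Hence
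\[
\cG\psi\le(C\ep_1-c)r^{-\sigma}\psi,\qquad\cG\phi\le(C\ep_1-c)\psi\qquad\text{on }(0,1).
\]
Fix a small $\ep_1$, then fix $R$, and apply Proposition \ref{propdouble}. In the original variables we obtain
\begin{equation}\label{modulus}
|u(t,x+y)-u(t,x)|\le C|y|^\sigma\hat\omega(|y|)\qquad\text{for }(t,x)\in Q_{3/4},\ |y|\le1 .
\end{equation}
For $|y|\ge R/2$ this bound is trivial. Lemma \ref{lemmod} now gives \eqref{est2} and the decay of $[u]^x_{\sigma;Q_r(z)}$. The equicontinuity of $L_\beta u$ follows from (H2), \eqref{annuli}, and dominated convergence, with \eqref{modulus} as the majorant near $y=0$.

Shrinking the radius in the definition of viscosity solutions, we also see that $u$ is a viscosity solution in $Q_{3/4}$ of the first-order equation
\begin{equation}\label{first}
\partial_tu=\infsup_\beta\big(b_\beta\cdot Du+g_\beta\big),\qquad g_\beta:=L_\beta u+f_\beta .
\end{equation}

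(ii) The function $g=\infsup_\beta g_\beta$ is continuous, and $|g|\le CE_0$. On a compact time interval let
\[
m_\ep(t)=\max_{y\in\overline{B_{5/8}}}\big(u(t,y)-|y-X(t)|^2/\ep\big).
\]
At a maximum point put $s=|y-X(t)|$. By \eqref{modulus}, $s^{2-\sigma}/\ep\le C\hat\omega(s)$ if $s>0$. So both $s$ and $s^{2-\sigma}/\ep$ tend to $0$ with $\ep$, uniformly in $t$. By \eqref{first} and \eqref{oneside}, in the viscosity sense,
\[
m_\ep'(t)\le\frac2\ep\big(b(t,y)-b(t,X)\big)\cdot(y-X)+g(t,y)\le g(t,X(t))+o(1).
\]
Integrating and letting $\ep\to0$ gives $u(t_2,X(t_2))-u(t_1,X(t_1))\le\int_{t_1}^{t_2}g(t,X(t))\,dt$ for $t_1<t_2$. The reverse inequality follows in the same way from $\min_y(u+|y-X|^2/\ep)$, and it uses the same one-sided bound on $b$.

(iii) Fix $\alpha<\sigma$. Given $\ep_1$, take $R$ with $|\varpi(R\,\cdot)|_D\le\ep_1$, and let $\varpi_R(r)=r^\sigma+\ep_1^{-1}\varpi(Rr)$. Define $\psi,\phi\in\cC$ by
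\[
\psi(r)=\min\{r,1\}^{1-\sigma}\hat\varpi_R(r),\qquad\phi'(r)=\int_{\min\{r,1\}}^1\hat\varpi_R(s)\,\frac{ds}s .
\]
The rescaled $\omega_a$ and $\omega_b$ are at most $\ep_1\psi$, and the rescaled $u$ and $f_\beta$ have modulus $C\psi$. Also $\phi(1)\ge\psi(1)/2$ and $\phi'+\cH\phi\le C$, with $C$ independent of $\ep_1$.

Touching $\psi$ by $Ar^{1-\sigma}+Br^{1-\sigma+\alpha}$ gives $\cD\psi\le-cr^{-\sigma}\psi$, while $\psi'+\cH\psi\le Cr^{-\sigma}$. Since $\phi'(r/2)-\phi'(r)\ge\hat\varpi_R(r)/2$, Lemma \ref{lemD}(ii) gives $\cD\phi\le-c\psi$. For small $\ep_1$, Proposition \ref{propdouble} applies and shows that $|Du|\le C$ in $Q_{3/4}$. Then $|L_\beta u|\le C$ in $Q_{5/8}$, and \eqref{first} gives $|\partial_tu|\le C+\|f_0\|_{L_\infty}$ in the viscosity sense. Hence $u$ is Lipschitz in $t$ with this constant.
\end{proof}

\section{Counterexamples}\label{sec5}
If $u$ depends only on $x_1$ and $a$ only on $y_1$, the operator reduces to the one-dimensional operator with kernel $c_{d,\sigma}\,a$. So it suffices to take $d=1$.

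\begin{proof}[Proof of Theorem \ref{thm3}(i)]
Let $b(x)=2^{-\sigma}\kappa_*\sgn(x)|x|^{1-\sigma}$, so that $[b]_{C^{1-\sigma}}=\kappa_*$. If $u(x)=\sgn(x)\phi(2|x|)$ with $\phi$ bounded, then for $r=2x>0$,
\[
L_\lambda u(x)+b(x)u'(x)=\cD\phi(r)+\kappa_*r^{1-\sigma}\phi'(r).
\]
By Lemma \ref{lemD}, the operator on the right maps $r^\gamma$ to $\gamma(\kappa_*-\kappa(\gamma))r^{\gamma-\sigma}$. Differentiating at $\gamma=\sigma$, we see that it maps $r^\sigma\log(1/r)$ to the constant $-c_2:=\sigma\kappa'(\sigma)<0$.

Let $\phi$ be $r^\sigma\log(1/r)$ multiplied by a smooth cutoff that equals $1$ on $[0,1/2]$ and vanishes for $r\ge1$. On $(0,1/2)$ the cutoff changes $\cD\phi$ by a function that extends to a smooth odd function of $r$. Hence there is a smooth $f$ on $(-1/4,1/4)$ with
\[
L_\lambda u+bu'+f=-c_2\sgn(x)\qquad\text{for }0<|x|<1/4 .
\]
We cancel the right-hand side by perturbing the kernel. For $x>0$ let
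\[
G(x)=(2-\sigma)\int_0^\infty\big(u(x+y)-u(x)\big)y^{-1-\sigma}\,dy=\frac{2-\sigma}\sigma\int_0^\infty u'(x+y)y^{-\sigma}\,dy .
\]
For small $s>0$ we have $u'(s)\ge cs^{\sigma-1}\log(1/s)$ and $|u''(s)|\le Cs^{\sigma-2}\log(1/s)$. Therefore, for small $x$,
\[
G(x)\ge c\log^2(1/x),\qquad|G'(x)|\le Cx^{-1}\log(1/x).
\]
Put $q=c_2/G$ and $q(0)=0$. Then $|q'(x)|\le Cx^{-1}\log^{-3}(1/x)$, so near $0$ the function $q$ has the Dini modulus $C\log^{-2}(1/r)$. The kernel
\[
a(x,y)=\lambda+q(|x|)1_{\{xy>0\}}
\]
has a modulus of the same form in $\|\cdot\|_*$, and $\lambda\le a\le\Lambda$ for $|x|<r_0$ if $r_0$ is small.

With this kernel, $Lu+bu'+f=0$ for $0<|x|<r_0$. At $x=0$ no test function touches $u$ from above or below. Thus $u$ is a viscosity solution in $(-r_0,r_0)$. It has compact support and belongs to $C^\gamma$ for every $\gamma<\sigma$, but it is not $C^\sigma$ at the origin. Rescaling $(-r_0,r_0)$ to $(-1,1)$ does not change $[b]_{C^{1-\sigma}}$.
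\end{proof}

The second example uses that the compensator of a long jump acts as a large drift depending on the control. Switching to ever shorter jumps then steepens the solution without bound.

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
For $A,R>0$ consider
\begin{equation}\label{ER}
\partial_tu=L_\lambda u+A\min_\pm J^R_\pm u,\qquad J_\pm^Ru(x)=R^{-1-\sigma}\int_R^{2R}\big(u(x\pm y)-u(x)\mp yu_x(x)\big)\,dy .
\end{equation}
This equation has the required form, with $\Lambda=\lambda+8A/(2-\sigma)$ for every $R$. We start from $u_0=-\sqrt{1+x^2}$ and switch $R$ at certain times.

The nonlinearity has order $1<\sigma$, and the gradient of the semigroup of $L_\lambda$ has the integrable bound $Ct^{-1/\sigma}$. So Duhamel's formula for $u-u_0$ gives a unique solution on any time interval with finitely many switches. It is bounded in the sense that $\|u-u_0\|_{L_\infty}<\infty$, and $u_x$ is bounded in $C^{\sigma-1+\delta'}$ for some $\delta'>0$. By the comparison principle and the concavity of the equation, $u$ remains even and concave in $x$, with $|u_x|\le1$ and $|u-u_0|\le Ct$. In particular,
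\[
\Theta(t)=\sup_{x>0}x^{-\ep}|u_x(t,x)|
\]
is positive and attained.

\emph{Step 1.} We claim that there are $\ell\ge1$ and $A$, depending only on $\sigma,\lambda$, and $\ep$, with the following property. If $\Theta(t_0)$ is attained at $x=r$ and $u$ solves \eqref{ER} with $R=\ell r$ for $t\ge t_0$, then $\Theta(t)>2\Theta(t_0)$ for some $t\in(t_0,t_0+r^\sigma]$.

By scaling and homogeneity, assume $t_0=0$ and $r=\Theta(0)=1$. Suppose on the contrary that $|u_x(t,x)|\le2|x|^\ep$ for $0\le t\le1$. With $V=\frac32A\ell^{1-\sigma}$,
\[
AJ^\ell_\pm u=V(\mp u_x+g_\pm),\qquad g_\pm(t,x)=\frac2{3\ell^2}\int_\ell^{2\ell}\big(u(t,x\pm y)-u(t,x)\big)\,dy .
\]
Since $u$ is even, $g_+(t,0)=g_-(t,0)=:g(t)$. Also $|\partial_xg_\pm|\le C\ell^{\ep-1}$ for $|x|\le4$. Hence
\[
\partial_tu=L_\lambda u+V\big(-|u_x|+g(t)+O(\ell^{\ep-1})\big)\qquad\text{for }|x|\le4 .
\]
Let $U$ be the mollification of $u$ in $x$ by an even nonnegative kernel supported in $(-\delta,\delta)$, where $\delta<1$. Because $1+\ep<\sigma$, we have $|L_\lambda U|\le C_\delta$ for $|x|\le3$. Assume $V\ge3$. For $0\le t\le3/V$,
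\[
\partial_tU(t,0)\ge-C_\delta+V\big(g-2\delta^\ep-C\ell^{\ep-1}\big),\qquad\frac d{dt}U(t,3-Vt)\le C_\delta+V\big(g+C\ell^{\ep-1}\big).
\]
The second inequality uses $-|u_x|-u_x\le0$. Subtracting and integrating up to $t=3/V$, we get
\[
U(0,0)-U(0,3)\le6C_\delta/V+6\delta^\ep+C\ell^{\ep-1}.
\]
By concavity, $u_x(0,x)\le-1$ for $x\ge1$, and $U_x(0,x)\le0$ for $x\ge0$. So the left-hand side is at least $1$. Choosing $\delta$ small, then $\ell$ large, and then $A$ large gives a contradiction. This proves the claim.

\emph{Step 2.} Applying Step 1 repeatedly, we obtain times $0=t_0<t_1<\cdots$ with $\Theta(t_k)\ge2^k\Theta(0)$. If $\Theta(t_k)$ is attained at $r_k$, then $r_k\le\Theta(t_k)^{-1/\ep}$ and $t_{k+1}-t_k\le r_k^\sigma$. So the times $t_k$ are bounded and $r_k\to0$, while
\[
[u_x(t_k,\cdot)]_{C^\ep([0,r_k])}\ge2^k\Theta(0).
\]
On $[0,t_k]$ the kernels are piecewise constant in $t$. Mollify them in $t$ at scale $h$. This changes them only on a set of times of measure $O(h)$, so by the comparison principle the corresponding solutions converge uniformly to $u$ as $h\to0$. H\"older semi-norms are lower semicontinuous under uniform convergence. Hence, for a small $h=h_k$, the new solution satisfies the last inequality on $(-2r_k,2r_k)$ up to a factor $1/2$. It also obeys the same bounds $|u_x|\le1$ and $|u|\le C(1+|x|)$.

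Finally, rescale $[t_k-t_1,t_k]$ to $[-1,0]$ and multiply by a constant independent of $k$. This gives the required sequence.
\end{proof}

\end{document}
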